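\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{\bf Wintgen ideal submanifolds of codimension two and isotropic
complex curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Ma, Wang and Xie proved that the mean curvature spheres of a Wintgen
ideal submanifold $M^m\to\mathbb{S}^{m+2}$ form a holomorphic 1-isotropic
curve in a complex quadric, and that the envelope of any such curve is
Wintgen ideal at its regular points. We give a short proof of both
statements from the Weingarten formula. The Wintgen ideal condition says
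that a complex shape operator takes its values in an isotropic line. The
first statement then follows by differentiating one orthogonality relation,
and the second by linear algebra at a single point.
\end{abstract}

{\bf MSC(2000): 53A30, 53C40, 53C42}

\section{Introduction}

The DDVV inequality $K\le c+\|H\|^2-K_N$ bounds the normalized scalar
curvature $K$ of a submanifold in a space form of curvature $c$ in terms of
its mean curvature vector $H$ and its normal scalar curvature $K_N$. It is
due to Wintgen \cite{Wi} for surfaces in four-space, to De Smet, Dillen,
Verstraelen and Vrancken \cite{DDVV} in codimension two, and to Ge and Tang
\cite{GT} and Lu \cite{Lu} in general. Submanifolds on which it is an
identity are called Wintgen ideal. In codimension two, the description of
the equality case in \cite{DDVV,GT} gives the following definition.

\begin{definition}
A submanifold of dimension $m\ge2$ and codimension two in a space form is
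\emph{Wintgen ideal} if each of its points has orthonormal tangent and
normal bases $\{e_1,\dots,e_m\}$ and $\{n_1,n_2\}$ in which
\begin{equation}\label{form}
A_{n_1}=\lambda_1I+\mu_0\begin{pmatrix}0&1&\\1&0&\\&&0_{m-2}\end{pmatrix},
\quad
A_{n_2}=\lambda_2I+\mu_0\begin{pmatrix}1&0&\\0&-1&\\&&0_{m-2}\end{pmatrix}.
\end{equation}
Away from the umbilics, that is, where $\mu_0\ne0$, the planes
$\mathbb{D}=\mathrm{Span}\{e_1,e_2\}$ form the \emph{canonical distribution}.
\end{definition}

This condition is conformally invariant \cite{DT2}, so we take
$\mathbb{S}^{m+2}$ as the ambient space. Also conformally invariant is the
\emph{mean curvature sphere} at a point: the round $m$-sphere which touches
the submanifold there and has the same mean curvature vector. Oriented
$m$-spheres in $\mathbb{S}^{m+2}$ are parametrized by
\[
Q^{m+2}_+=\{[\xi]\in\mathbb{C}P^{m+3}\mid \<\xi,\xi\>=0,\ \<\xi,\bar\xi\>>0\},
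\]
where $\<\,,\>$ is the complex bilinear extension of the Lorentz product of
$\mathbb{R}^{m+4}_1$. Once the normal bundle is oriented, as it can be locally
or on a double cover, the mean curvature spheres therefore define a map
$[\xi]:M^m\to Q^{m+2}_+$. Our purpose is to give a short proof of the main
theorem of Li, Ma, Wang and Xie \cite{LMWX}. As in that paper, the first
half concerns submanifolds without umbilics (but see Remark~\ref{rem-umbilic}).

\begin{theorem}[\cite{LMWX}]\label{thm-main}
The mean curvature spheres of an umbilic-free Wintgen ideal submanifold
$x:M^m\to\mathbb{S}^{m+2}$ form a holomorphic 1-isotropic curve. That is,
$[\xi]=[\psi]\circ\pi$, where $\pi$ is a submersion onto a Riemann surface
$\overline M$ and $[\psi]:\overline M\to Q^{m+2}_+$ is an immersion with
\[
\psi_{\bar z}\parallel\psi,\qquad \<\psi_z,\psi_z\>=0 .
\]
Conversely, the envelope of the spheres of any holomorphic 1-isotropic curve
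in $Q^{m+2}_+$ is, at its regular points, an $m$-dimensional Wintgen ideal
submanifold, and these spheres are its mean curvature spheres.
\end{theorem}

The proof in \cite{LMWX} rests on Wang's M\"obius structure equations
\cite{Wa}. One direction solves the Codazzi equations component by
component. The other builds a moving frame on the envelope and computes a
Laplacian in order to identify the mean curvature spheres. We work instead
with a single complex symmetric operator $B$, which measures the difference
between the shape operators of the submanifold and those of a tangent
sphere. The submanifold is Wintgen ideal, and the sphere is its mean
curvature sphere, exactly when the image of $B$ lies in an isotropic line.
The theorem amounts to passing this property back and forth between $B$ and
$d[\xi]$.

Section~2 contains the Weingarten formula for a family of tangent spheres,
and Section~3 the pointwise criterion just mentioned. Section~4 describes
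1-isotropic curves and their envelopes. In Section~5 we prove
Theorem~\ref{thm-main}, and then read off the further conclusions of
\cite{LMWX} on the sphere bundle structure. Section~6 compares the argument
with earlier work.

\section{Tangent sphere congruences in M\"obius geometry}

All inner products and linear maps are extended complex linearly in each
argument. A subspace is \emph{isotropic} if $\<\,,\>$ vanishes identically on
it, and a vector is isotropic if its span is. A point $x\in\mathbb{S}^{m+2}$ is
represented by the null vector $Y=(1,x)\in\mathbb{R}^{m+4}_1$, and
$[\xi]\in Q^{m+2}_+$ represents the $m$-sphere $\{x\mid\<Y,\xi\>=0\}$.

Let $x:M^m\to\mathbb{S}^{m+2}$ be any immersion, with the induced metric, and
put $Y=(1,x)$. A smooth map $[\xi]:M\to Q^{m+2}_+$ is a \emph{tangent sphere
congruence} of $x$ if
\begin{equation}\label{tangent}
\<Y,\xi\>=0,\qquad \<dY,\xi\>=0 .
\end{equation}
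Take a local lift with $\<\xi,\bar\xi\>=2$, and write
\[
\xi=hY+(0,n),\qquad h=h_1-ih_2,\quad n=n_1-in_2 .
\]
By \eqref{tangent}, $n$ is orthogonal to $x$ and $dx$, and $\<n,n\>=0$,
$\<n,\bar n\>=2$. So $\{n_1,n_2\}$ is an orthonormal normal frame. Define a
symmetric operator on $TM\otimes\mathbb{C}$ by
\[
B=(A_{n_1}-h_1I)-i(A_{n_2}-h_2I).
\]
The Weingarten formula reads $dn=-dx\circ(B+hI)+\theta\,n$, where
$\theta=i\<dn_1,n_2\>$. With $\gamma=dh-h\theta$, it becomes
\begin{equation}\label{dxi}
d\xi=-dY\circ B+\gamma\,Y+\theta\,\xi .
\end{equation}
The map $dY$ is isometric, and $\mathrm{Span}\{Y,\xi\}$ is isotropic and
orthogonal to its image. Hence, for tangent vectors $u,v$,
\begin{equation}\label{products}
\<Bu,v\>=-\<d\xi(u),dY(v)\>,\qquad \<Bu,Bv\>=\<d\xi(u),d\xi(v)\>.
\end{equation}
If $x$ parametrizes a fixed sphere $[\xi]$, then \eqref{products} gives $B=0$.
In general, therefore, the sphere $[\xi](p)$ has mean curvature vector
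$h_1n_1+h_2n_2$ at $x(p)$. It is the mean curvature sphere exactly when
$h_r=\frac1m\operatorname{tr}A_{n_r}$ for $r=1,2$.

\section{The Wintgen ideal condition in codimension two}

\begin{lemma}\label{lem-B}
For a tangent sphere congruence $[\xi]$ of $x$ and a point $p\in M$, the
following are equivalent.

(1) The normal form \eqref{form} holds at $p$, and $[\xi](p)$ is the mean
curvature sphere.

(2) $B=c\<Z,\cdot\>Z$ at $p$, for some $c\in\mathbb{C}$ and some isotropic $Z\ne0$.

(3) The image of $B$ at $p$ lies in an isotropic complex line.
\end{lemma}

\begin{proof}
Clearly (2) implies (3). If $Bu=\alpha(u)Z$ with $Z\neq0$, the symmetry of $B$
gives $\alpha(u)\<Z,\bar Z\>=\alpha(\bar Z)\<Z,u\>$. So (3) implies (2).

A rotation of the normal frame multiplies $B$ by a unit complex number, and
$n_2\mapsto-n_2$ conjugates it. Neither change affects (2). Condition (1) is
\eqref{form} with $\lambda_r=h_r$, and this is the pair of real and imaginary
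parts of
\begin{equation}\label{Bform}
B=-i\mu_0\<e,\cdot\>e,\qquad e=e_1+ie_2 .
\end{equation}
So (1) implies (2). Conversely, the real and imaginary parts of an isotropic
$Z$ are orthogonal and of equal length. Rescaling $Z$ by a complex number, we
can thus arrange in (2) that $Z=e_1+ie_2$ with $e_1,e_2$ orthonormal, and that
$ic$ is real. This is \eqref{Bform}.
\end{proof}

\section{1-isotropic curves in $Q^{m+2}_+$ and their envelopes}

Let $[\psi]:\overline M\to Q^{m+2}_+$ be a holomorphic map of a Riemann surface.
This is the condition $\psi_{\bar z}\parallel\psi$, and we shall use local
lifts with $\psi_{\bar z}=0$. The space
\[
P=\mathrm{Span}_{\mathbb{C}}\{\psi,\psi_z\}
\]
does not depend on the lift or on the coordinate $z$. Since
$\<\psi,\psi\>=\<\psi,\psi_z\>=0$, the curve is \emph{1-isotropic},
$\<\psi_z,\psi_z\>=0$, if and only if $P$ is isotropic at every point. Its
\emph{envelope} is
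\[
\widehat M=\{(q,x)\in\overline M\times\mathbb{S}^{m+2}\mid Y=(1,x)\perp P(q)\}.
\]
A point of $\widehat M$ is \emph{regular} if, near that point, $\widehat M$ is an
$m$-dimensional submanifold which the projection $x$ immerses in
$\mathbb{S}^{m+2}$. On the regular set we have $\<Y,\psi\>=0$ and
$\<dY,\psi\>=-\<Y,\psi_z\>\,dz=0$. So the given spheres form a tangent sphere
congruence there.

Call the curve \emph{spacelike} if $\dim P=2$ and $\<v,\bar v\>>0$ for all
nonzero $v\in P$. The curves treated in \cite{LMWX} are of this kind.

\begin{lemma}\label{lem-envelope}
The envelope of a spacelike 1-isotropic curve is an $m$-dimensional manifold,
fibered over $\overline M$ by round $(m-2)$-spheres.
\end{lemma}

\begin{proof}
As $P$ is isotropic, the real and imaginary parts of a unitary basis of $P$ are
four orthogonal vectors of equal positive length. They span a spacelike
4-space $V$, which depends smoothly on $q$. The fiber over $q$ is the set of
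null lines in the $m$-dimensional Lorentz space $V^\perp$.
\end{proof}

\section{The correspondence between submanifolds and curves}

The next two theorems together prove Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-direct}
The mean curvature sphere congruence of an umbilic-free Wintgen ideal
submanifold $x:M^m\to\mathbb{S}^{m+2}$ factors as $[\xi]=[\psi]\circ\pi$, where
$\pi:M\to\overline M$ is a submersion onto a Riemann surface and $[\psi]$ is a
spacelike holomorphic 1-isotropic curve.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-B}, the image of $B\ne0$ is an isotropic line. Locally it is
spanned by $Z=Bu$ for a suitable vector field $u$, and $B=c\<Z,\cdot\>Z$ with
$c$ smooth and nowhere zero. Put $\zeta=\<Z,\cdot\>$ and $\eta=dY(Z)$. Then
\eqref{dxi} is
\[
d\xi=-c\,\zeta\,\eta+\gamma\,Y+\theta\,\xi .
\]
The space $\mathrm{Span}\{\eta,Y,\xi\}$ is isotropic. Hence $\<d\xi,\eta\>=0$, and
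\[
\<\eta,d\eta\>=0,\qquad \<Y,d\eta\>=-\<dY,\eta\>=-\zeta,\qquad
\<\xi,d\eta\>=-\<d\xi,\eta\>=0 .
\]
The exterior derivative of the 1-form $\<d\xi,\eta\>$ is therefore
\begin{equation}\label{key}
0=-\<d\xi\wedge d\eta\>=\gamma\wedge\zeta .
\end{equation}
So $\gamma=f\zeta$ for some function $f$, and
\begin{equation}\label{curve}
d\xi=\zeta\,w+\theta\,\xi,\qquad w=-c\,\eta+fY .
\end{equation}
The plane $\mathrm{Span}\{\xi,w\}$ is isotropic, with $\<w,\bar\xi\>=0$ and
$\<w,\bar w\>=|c|^2\<Z,\bar Z\>>0$.

The real and imaginary parts of $Z$ are independent, so $\zeta$ maps each real
tangent space onto $\mathbb{C}$. By \eqref{curve}, the image of $d[\xi]$ is the
complex line spanned by $w$ modulo $\xi$. By the constant rank theorem, $[\xi]$
maps a neighborhood of each $p\in M$ submersively onto an embedded surface.
The tangent planes of this surface are complex lines, so it is a complex
curve. It has $P=\mathrm{Span}\{\xi,w\}$, so it is 1-isotropic and spacelike.

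To get a global $\overline M$, let $\pi(p)$ be the germ of this curve at
$[\xi](p)$, and let $[\psi]$ send a germ to its base point. The local curves
serve as charts on $\overline M=\pi(M)$, which is Hausdorff by the identity
theorem.
\end{proof}

\begin{theorem}\label{thm-converse}
Let $[\psi]:\overline M\to Q^{m+2}_+$ be holomorphic and 1-isotropic. Let
$x:M^m\to\mathbb{S}^{m+2}$ be an immersion and $\pi:M\to\overline M$ a smooth map
such that $[\xi]=[\psi]\circ\pi$ is a tangent sphere congruence of $x$. Then $x$
is Wintgen ideal and $[\xi]$ is its mean curvature sphere congruence. In
particular, this holds on the regular set of the envelope of $[\psi]$.
\end{theorem}

\begin{proof}
At each point, $d\xi$ takes values in the isotropic space $P$, which has
dimension at most two and contains $\xi$. Since $\<\xi,dY\>=0$, the first
identity in \eqref{products} shows that $B$ has complex rank at most one. The
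second shows that the image of $B$ is isotropic. Now apply Lemma~\ref{lem-B}.
\end{proof}

\begin{remark}\label{rem-umbilic}
At an umbilic of a Wintgen ideal submanifold, \eqref{dxi} reduces to
$d\xi=\gamma Y+\theta\xi$. So the image of $d[\xi]$ lies in an isotropic complex
line at these points too. Umbilics are excluded in Theorem~\ref{thm-direct}
only to ensure that $[\xi]$ is a submersion onto a spacelike curve.
\end{remark}

The additional conclusions of \cite[Theorem 5.1]{LMWX} now follow quickly. The
M\"obius metric of $x$ is $\mathrm{g}=\rho^2\,dx\cdot dx$, where $\rho^2$ is
$\frac{m}{m-1}$ times the squared norm of the traceless second fundamental
form. The invariant Hermitian metric of $Q^{m+2}_+$ is
$\<D\xi,\overline{D\xi}\>/\<\xi,\bar\xi\>$, where
$D\xi=d\xi-\frac{\<d\xi,\bar\xi\>}{\<\xi,\bar\xi\>}\xi$.

\begin{corollary}
In the situation of Theorem~\ref{thm-direct}:

(1) $\mathbb{D}^\perp=\ker d\pi$. Thus $\mathbb{D}^\perp$ is integrable, and
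$\overline M$ is locally its leaf space.

(2) With $\mu^2=\frac{m-1}{4m}$, the map $\pi$ is a Riemannian submersion from
$(M,\mu^2\mathrm{g})$ to $\overline M$ with the metric induced from $Q^{m+2}_+$.

(3) The map $(\pi,x)$ is a local diffeomorphism from $M$ into the regular set of
the sphere bundle $\widehat M$. It sends the leaves of $\mathbb{D}^\perp$ onto
open subsets of the fibers.
\end{corollary}

\begin{proof}
By \eqref{Bform}, $Z$ is a multiple of $e_1+ie_2$, so the real kernel of $\zeta$
is $\mathbb{D}^\perp$. Thus \eqref{curve} gives (1).

By \eqref{dxi}, $D\xi=-dY\circ B+\gamma Y$. The squared length of $d[\xi](u)$ is
therefore
\[
\tfrac12\<Bu,\overline{Bu}\>=\mu_0^2\big(\<e_1,u\>^2+\<e_2,u\>^2\big).
\]
Since $\rho^2=\frac{4m}{m-1}\mu_0^2=\mu_0^2/\mu^2$, this gives (2).

Finally, $Y$ is orthogonal to $P=\mathrm{Span}\{\xi,w\}$, so $(\pi,x)$ maps $M$ into
$\widehat M$. It is an immersion because $x$ is, and $\dim\widehat M=m$ by
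Lemma~\ref{lem-envelope}. Together with (1), this gives (3).
\end{proof}

\section{Relationship with earlier work}

The theorem, its corollary, and formula \eqref{curve} (in a different
normalization) belong to Li, Ma, Wang and Xie \cite{LMWX}. The case $m=3$ of the
first half, with the extension to the envelope, appears in \cite{XLMW}. Ma and
Xie \cite{MX} use the same moving frame method in arbitrary codimension. What
is offered here is the argument, which differs from theirs at two places.

First, these papers compute the covariant derivatives of the M\"obius second
fundamental form in an adapted frame, and deduce that the M\"obius form
satisfies
\[
C^1_1=-C^2_2,\qquad C^1_2=C^2_1,\qquad C^1_a=C^2_a=0\quad(a\ge3).
\]
Taken together, these relations are the single equation \eqref{key}. Pairing
with the isotropic vector $\eta$ extracts it from $d(d\xi)=0$ with no adapted
frame and no Levi-Civita connection, in the same way for all $m\ge2$.

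Second, they identify the mean curvature spheres of the envelope by a Laplacian
computation, which depends on a further integrability condition. This step is
absent above, because a symmetric operator with image in an isotropic line is
automatically traceless.

Dajczer and Tojeiro \cite{DT1,DT2} had earlier parametrized these submanifolds,
away from minimal and umbilical points, by pairs of conjugate minimal surfaces
in $\mathbb{R}^{m+2}$. Their proof is a direct computation on the surface of
centers of the mean curvature spheres, whose minimality for $m=2$ was found by
Rouxel \cite{Ro}. The two descriptions are related by a complex stereographic
projection \cite[Section 6]{LMWX}. For $m=2$ there is also a twistor
description \cite{BFLPP}.

The tools used above are classical. Lemma~\ref{lem-B} is a complex rewriting of
the normal form of \cite{DDVV}; for a real version in terms of the curvature
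ellipse, see Dajczer and Vlachos \cite{DV}. Differentiating orthogonality
relations among isotropic vectors is a standard device in surface theory, used
for example by Calabi \cite{Ca}. A related nilpotency condition occurs in
Burstall's treatment \cite{Bu} of the conformal Gauss maps of surfaces.

\begin{thebibliography}{99}

\bibitem{Bu} F. E. Burstall, \emph{On conformal Gauss maps}, arXiv:1904.02574.

\bibitem{BFLPP} F. Burstall, D. Ferus, K. Leschke, F. Pedit, U. Pinkall,
\emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes in
Math. 1772, Springer, 2002.

\bibitem{Ca} E. Calabi, \emph{Minimal immersions of surfaces in Euclidean
spheres}, J. Differential Geom. 1 (1967), 111--125.

\bibitem{DT1} M. Dajczer, R. Tojeiro, \emph{All superconformal surfaces in
$\mathbb{R}^4$ in terms of minimal surfaces}, Math. Z. 261 (2009), 869--890.

\bibitem{DT2} M. Dajczer, R. Tojeiro, \emph{Submanifolds of codimension two
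attaining equality in an extrinsic inequality}, Math. Proc. Cambridge Philos.
Soc. 146 (2009), 461--474.

\bibitem{DV} M. Dajczer, Th. Vlachos, \emph{Local Wintgen ideal submanifolds},
arXiv:2505.00314.

\bibitem{DDVV} P. J. De Smet, F. Dillen, L. Verstraelen, L. Vrancken, \emph{A
pointwise inequality in submanifold theory}, Arch. Math. (Brno) 35 (1999),
115--128.

\bibitem{GT} J. Ge, Z. Tang, \emph{A proof of the DDVV conjecture and its
equality case}, Pacific J. Math. 237 (2008), 87--95.

\bibitem{LMWX} T. Li, X. Ma, C. Wang, Z. Xie, \emph{Wintgen ideal submanifolds of
codimension two, complex curves, and M\"obius geometry}, arXiv:1402.3400.

\bibitem{Lu} Z. Lu, \emph{Normal scalar curvature conjecture and its
applications}, J. Funct. Anal. 261 (2011), 1284--1308.

\bibitem{MX} X. Ma, Z. Xie, \emph{The M\"obius geometry of Wintgen ideal
submanifolds}, arXiv:1404.1440.

\bibitem{Ro} B. Rouxel, \emph{Harmonic spheres of a submanifold in Euclidean
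space}, Proc. 3rd Congress of Geometry (Thessaloniki, 1991), 357--366.

\bibitem{Wa} C. P. Wang, \emph{Moebius geometry of submanifolds in $S^n$},
Manuscripta Math. 96 (1998), 517--534.

\bibitem{Wi} P. Wintgen, \emph{Sur l'in\'egalit\'e de Chen--Willmore}, C. R. Acad.
Sci. Paris 288 (1979), 993--995.

\bibitem{XLMW} Z. Xie, T. Li, X. Ma, C. Wang, \emph{M\"obius geometry of three
dimensional Wintgen ideal submanifolds in $\mathbb{S}^5$}, arXiv:1402.3440.

\end{thebibliography}
\end{document}
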